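\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Shannon and Renyi entropies of a multiparticle system of finite size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large-size expansion underlying the coincidence method of measuring entropy is replaced by relations valid at any size $L$. For a Gaussian source the integer Renyi entropies are given exactly by a weighted count of events. The Shannon entropy of a non-rotating Gaussian source of $M$ particles is enclosed between bounds which differ by $O(M/L^4)$. For smooth sources of any shape the Berezin--Lieb bounds are sharpened from accuracy $1/L$ to $1/L^2$.
\end{abstract}

\section{Introduction}

The entropy of the particles produced in a high-energy collision counts the degrees of freedom excited in it, and one would like to determine it without assuming equilibrium. Bialas and Czyz \cite{bc}, adapting an idea of Ma \cite{ma}, proposed to do so by counting coincidences between events. The quantum version of the method was worked out in \cite{bczf} and summarized by Bialas and Zalewski \cite{bz}. It gives approximate values of a few Renyi entropies. In this paper we remove the approximation and show how to reach the Shannon entropy without extrapolation.

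As in \cite{bz}, we consider $M$ labelled particles with density matrix $\rho$, Wigner function $W(X,K)$ and momentum distribution $w(K)=e^{-v(K)}$. We put $d=3M$, $\hbar=1$, and assume throughout that second moments are finite. The quantities of interest are
\begin{equation}
C(l)=\Tr\rho^l,\qquad H(l)=\frac{\log C(l)}{1-l},\qquad S=-\Tr\rho\log\rho .
\end{equation}
For $W\ge0$ their classical counterparts are
\begin{equation}
\hat C(l)=(2\pi)^{d(l-1)}\int W^l,\qquad \hat S=h(W)-d\log2\pi ,
\end{equation}
where $h(f)=-\int f\log f$.

In \cite{bczf,bz} the source is Gaussian in configuration space. There $\hat C(l)$ is obtained from binned coincidences with one correction factor, and $C(l)$ from $\hat C(l)$ with another. The second factor comes from expanding $v$ to second order at large $L$, with no bound on the remainder. The later prescription \cite{dolist} has the same structure. For $S$ one is left with an extrapolation in $l$, or with the bound $S\ge H(2)$ \cite{h2}.

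Rigorous bounds on $S$ are known from other fields. The Berezin--Lieb inequalities \cite{bl,werner} place it between the entropies of the Glauber--Sudarshan and Husimi distributions. For a large source this interval has width of order $1/L$. For a Gaussian source the uncertainty relation of Frank and Lieb \cite{fl} gives $S\le\hat S$, and bounds of the kind proved by Bach for kernel operators \cite{bach} give an interval of width $1/L^2$. This is as large as the leading quantum correction, which is familiar from the Wigner--Kirkwood series \cite{wk}. The entropy $h(W)$ itself has been studied mainly in connection with its minimal value \cite{wigent}.

We obtain three results.

(i) For a Gaussian source, $C(l)$ is exactly the average of an explicit weight over $l$-plets of events, Eqs.~(\ref{odd}) and (\ref{even}).

(ii) For a mixture of wave packets with any distribution, $S$ lies in the upper half of the Berezin--Lieb interval. Together with a matching upper bound, Eq.~(\ref{main1}), this determines $S$ to $O(L^{-2})$ for smooth sources.

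(iii) For a non-rotating Gaussian source with radii $L_\alpha\ge L$,
\begin{equation}\label{main3}
0\le \hat S-\frac1{24}\sum_{m,\alpha}\frac{\langle(\partial_{m\alpha}v)^2\rangle}{L_\alpha^2}-S\le\frac{M\kappa^2}{32L^4}.
\end{equation}
Here $m$ labels particles, $\alpha=x,y,z$, and $\kappa$ bounds the second derivatives of the logarithm of the distribution of packet momenta. Correlations between particles are allowed. Eq.~(\ref{main3}) follows from more general bounds, (\ref{up}) and (\ref{low}), which are equalities for all Gaussian states.

Section 2 describes the phase-space distributions and finds which Gaussian sources are quantum states. The coincidence probabilities are evaluated in Section 3. Section 4 relates $S$ to the phase-space distribution and Section 5 to the momentum distribution. The finite size corrections follow in Section 6, and the last section contains comments.

\section{The phase-space distribution}

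Let $G_\Gamma$ be the centred Gaussian density with covariance $\Gamma$, and $J(f)=\int\nabla f\,\nabla f^T/f$ the Fisher matrix of a density $f$. For $f_u=f*G_{u\Gamma}$, $u>0$, one has \cite{stam}
\begin{equation}\label{cl}
\frac{dh(f_u)}{du}=\frac12\tr\Gamma J(f_u),\qquad
\frac{d^2h(f_u)}{du^2}=-\frac12\int f_u\,\tr(\Gamma\nabla^2\log f_u)^2 .
\end{equation}
We write $R=(\hat X,\hat K)$, $[R_a,R_b]=i\Omega_{ab}$, and denote by $\sigma^\zeta$ a state $\sigma$ displaced in phase space by $\zeta$.

Fix a centred pure Gaussian state $|0\rangle$ with Wigner function $G_{\Gamma_0}$, and let $|\zeta\rangle$ be its displaced copies. A {\it mixture of wave packets} is a state
\begin{equation}\label{mix}
\rho=\int dP(\zeta)\,\pr{\zeta},\qquad W=P*G_{\Gamma_0},
\end{equation}
where $P$ is any probability distribution. Its shape, radii and flow are unrestricted.

The Gaussian Ansatz of \cite{bz}, with a general matrix $\Sigma$ in place of $\diag(L_\alpha^2)$, is
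\begin{equation}\label{ans}
W=w(K)\,G_{\Sigma(K)}(X-\bar X(K)),\qquad
\rho(p,p')=w(K)\,e^{-\frac12q\Sigma q-iq\bar X},
\end{equation}
where $K=(p+p')/2$ and $q=p-p'$. Entropy is defined only if $\rho\ge0$. For Gaussian $W$ the condition is known \cite{ssm}. In general it is restrictive:

{\it Let $w>0$, $\bar X$ and $\Sigma>0$ be continuous, and let $\Sigma$ be bounded. Then $\rho\ge0$ requires that $\Sigma$ be constant and $\bar X=X_0+AK$.}

To see this, take the momentum wave functions $g_p=G_\epsilon(\,\cdot-p)$ and a real vector $a$. The vectors $e^{a\hat X}g_p$ are normalizable Gaussians, and
\begin{equation}
\langle e^{a\hat X}g_p|\rho|e^{a\hat X}g_{p'}\rangle=\int dX\,dK'\,W(X,K')\,e^{2aX-iqX-\epsilon X^2}G_{\epsilon/2}(K'-K).
\end{equation}
Since $2aX-\epsilon X^2\le a^2/\epsilon$, the region $|K'-K|>|a|+1$ does not contribute as $\epsilon\to0$. By continuity the modulus of the integral tends to $w\exp(2a\bar X+2a\Sigma a-q\Sigma q/2)$, evaluated at $K$. With $\delta f=f(p)+f(p')-2f(K)$, the Schwarz inequality gives
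\begin{equation}
2a\,\delta\Sigma\,a+2a\,\delta\bar X+\delta\log w+q\Sigma(K)q\ge0\qquad\mbox{for all }a .
\end{equation}
Hence $\delta\Sigma\ge0$. Each function $a\Sigma(K)a$ is then convex and bounded, and therefore constant. The inequality is now linear in $a$, so $\delta\bar X=0$ and $\bar X$ is affine.

From now on a {\it Gaussian source} is a state (\ref{ans}) with continuous $w$, constant $\Sigma$ and affine $\bar X$. The vector $X_0$ and the symmetric part of $A$, which describes Hubble-like expansion, are removed by the unitary operator $\exp i(X_0\hat K+\hat KA\hat K/2)$. Only $B=A-A^T$ remains. We call the source {\it non-rotating} if $B=0$.

For $\bar X=0$ we have $e^{p\Sigma p}\rho(p,p')e^{p'\Sigma p'}=w(K)e^{2K\Sigma K}$. A continuous kernel depending only on $p+p'$ is positive definite exactly when it is the Laplace transform of a positive measure \cite{widder}. Completing the square, we find that for $B=0$
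\begin{equation}\label{mu}
\rho\ge0\quad\Longleftrightarrow\quad w=\mu*G_{\Sigma^{-1}/4}
\end{equation}
for some probability distribution $\mu$. A non-rotating source is thus a mixture of packets of size $\Sigma$ whose mean momenta are distributed according to $\mu$.

\section{Coincidence probabilities at finite size}

For a Gaussian source and integer $l\ge2$ we start, as in \cite{bczf}, from
\begin{equation}\label{loop}
C(l)=\int\prod_{j=1}^l dp_j\;w(K_j)\,e^{-\frac12q_j\Sigma q_j-iq_jAK_j},
\end{equation}
with $K_j=(p_j+p_{j+1})/2$, $q_j=p_j-p_{j+1}$ and $p_{l+1}=p_1$. Instead of expanding $w$, we use the $K_j$ as integration variables and interpret them as the momenta of $l$ independent events.

Define $\tilde K_n=l^{-1/2}\sum_je^{-2\pi inj/l}K_j$, and likewise $\tilde p_n$, $\tilde q_n$. Then
\begin{equation}
\tilde K_n=\frac{1+e^{2\pi in/l}}2\,\tilde p_n,\qquad
\tilde q_n=-2i\tau_n\tilde K_n,\qquad \tau_n=\tan\frac{\pi n}l ,
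\end{equation}
the second relation holding for $n\ne l/2$. These modes contribute to (\ref{loop}) the factor
\begin{equation}
E_l=\exp\sum_{n\ne l/2}\tilde K_n^\dagger\left(\tau_nB-2\tau_n^2\Sigma\right)\tilde K_n .
\end{equation}
The symmetric part of $A$ has cancelled between $n$ and $l-n$. The Jacobian is $\prod_{n\ne l/2}|\cos(\pi n/l)|^{-d}$, and the product of cosines equals $2^{1-l}$ for odd $l$ and $l\,2^{1-l}$ for even $l$. For even $l$ one also has $\tilde K_{l/2}=0$ and $\tilde q_{l/2}=2\tilde p_{l/2}$, so the integral over $\tilde p_{l/2}$ is Gaussian. Denoting by $\langle\ \rangle$ the average over $l$ independent events, we obtain
\begin{align}
C(l)&=2^{(l-1)d}\,\langle\mathrm{Re}\,E_l\rangle &&(l\mbox{ odd}),\label{odd}\\
C(l)&=\left(\frac{2^{l-1}}l\right)^{d}\frac{(\pi/2)^{d/2}}{\sqrt{\det\Sigma}}\,
\langle\delta(\tilde K_{l/2})\,\mathrm{Re}\,E_l\rangle &&(l\mbox{ even}).\label{even}
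\end{align}
For $l=2$ this is the known equality $C(2)=\hat C(2)$. For $l=3$ and $B=0$,
\begin{equation}
C(3)=4^d\Big\langle\exp\Big[-2\sum_{i<j}(K_i-K_j)\Sigma(K_i-K_j)\Big]\Big\rangle .
\end{equation}
For odd $l$, averaging the weight over all ordered $l$-plets of distinct events gives an unbiased estimate of $C(l)$. No bins or correction factors are needed.

For even $l$ the delta function must be given a width. Let $B=0$, so that we may take $A=0$, and let $C_\epsilon(l)$ be the result of replacing $\delta$ by $G_{\epsilon\Sigma^{-1}/4}$. Then, for every admissible $w$,
\begin{equation}
(1+\epsilon)^{-d/2}\,C(l)\le C_\epsilon(l)\le C(l).
\end{equation}
Indeed, by (\ref{mu}) the modes $\tilde K_n$, $0\le n\le l/2$, are independent Gaussians at fixed packet momenta. The replacement changes one positive factor from $G_{\Sigma^{-1}/4}$ to $G_{(1+\epsilon)\Sigma^{-1}/4}\ge(1+\epsilon)^{-d/2}G_{\Sigma^{-1}/4}$, which proves the first inequality. Next, (\ref{even}) with $\delta(\tilde K_{l/2}-y)$ equals $\Tr(\rho_+\rho_-)^{l/2}$, where $\rho_\pm$ is $\rho$ displaced in momentum by $\pm y/\sqrt l$. By H\"older's inequality this is at most $C(l)$, which proves the second.

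\section{Shannon entropy and the phase-space distribution}

Consider any mixture (\ref{mix}) and put
\begin{equation}
P_\tau=P*G_{2\tau\Gamma_0},\qquad h_\tau=h(P_\tau)-d\log2\pi .
\end{equation}
Thus $P_{1/2}=W$, and $P_1=Q=(2\pi)^{-d}\langle\zeta|\rho|\zeta\rangle$ is the Husimi distribution. If $P$ has no density, $h_0=-\infty$. The Berezin--Lieb inequalities read $h_0\le S\le h_1$. We show that
\begin{equation}\label{main1}
\boxed{\;\frac{h_0+h_1}2\le S\le h_1-\frac{h_2-h_1}2\;}
\end{equation}
The upper bound involves only $Q$ and $P_2=Q*G_{2\Gamma_0}$, and holds for every state.

The idea comes from the classical submodularity of the entropy of sums \cite{kv}. Quantum inequalities of this family are known for discrete convolutions and for Gaussian maps \cite{sub}. Here the two added noises are the packet and its time reverse, whose commutators cancel. We use the relative entropy $D(\alpha\|\beta)=\Tr\alpha(\log\alpha-\log\beta)$, the fact that it does not increase under quantum channels \cite{lind}, and the operator monotonicity of the logarithm.

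Take two copies of the system, and let a bar denote time reversal, $(X,K)\to(X,-K)$. The $2d$ operators $U=(\hat X_1-\hat X_2,\hat K_1+\hat K_2)$ commute. For any state $\sigma$ with Husimi distribution $Q_\sigma$,
\begin{equation}\label{id}
\int d\zeta\;\sigma^\zeta\otimes\overline{\pr\zeta}=(2\pi)^{2d}Q_\sigma(U),
\end{equation}
because both sides have the Weyl symbol $(2\pi)^{2d}(W_\sigma*G_{\Gamma_0})(X_1-X_2,K_1+K_2)$.

For the lower bound we may assume $h(P)>-\infty$. Let $\sigma$ be the image of $\rho$ under $\zeta\to-\zeta$, and put
\begin{equation}
\alpha_\zeta=\pr0\otimes\overline{\pr\zeta},\qquad \beta_\zeta=\sigma^\zeta\otimes\overline{\pr\zeta}.
\end{equation}
Then $D(\alpha_\zeta\|\beta_\zeta)=-\langle\zeta|\log\rho|\zeta\rangle$, and its average over $P$ is $S$. Let $r=G_{n1}$ be a wide Gaussian, $\alpha=\int P\alpha_\zeta=\pr0\otimes\bar\rho$ and $\beta=\int r\beta_\zeta$. Discarding the label $\zeta$ is a channel, so
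\begin{equation}
D(\alpha\|\beta)\le\int P\log\frac Pr+S=S-h(P)-\log r(0)+O(1/n).
\end{equation}
On the other hand $\beta\le r(0)(2\pi)^{2d}Q_\sigma(U)$ by (\ref{id}). The state $\alpha$ has entropy $S$, and in it $U$ has the distribution $Q_\sigma$. Therefore
\begin{equation}
D(\alpha\|\beta)\ge-S+h(Q)-2d\log2\pi-\log r(0).
\end{equation}
Comparing the two formulae for $n\to\infty$ gives $2S\ge h_0+h_1$.

For the upper bound take $\alpha=\rho\otimes\overline{\pr0}$ and $\beta=(2\pi)^{2d}Q(U)$. Now $U$ has the distribution $Q$, so
\begin{equation}\label{din}
D(\alpha\|\beta)=h(Q)-S-2d\log2\pi .
\end{equation}
Measure the first system with the operators $(2\pi)^{-d}\pr\eta$. For the outcome $\eta$, the operators $\alpha$ and $\beta$ become
\begin{equation}
Q(\eta)\,\overline{\pr0}\qquad\mbox{and}\qquad\int d\zeta\,Q(\eta-\zeta)\,\overline{\pr\zeta}.
\end{equation}
After time reversal, a reflection and a displacement these are $Q(\eta)\pr\eta$ and $\rho'=\int d\zeta\,Q(\zeta)\pr\zeta$. The relative entropy after the measurement is thus
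\begin{equation}
\int d\eta\,Q(\eta)\left[\log Q(\eta)-\langle\eta|\log\rho'|\eta\rangle\right]=S(\rho')-h(Q).
\end{equation}
It cannot exceed (\ref{din}).\footnote{Since $\beta$ is bounded but has infinite trace, apply monotonicity first to $\beta_n+\epsilon\alpha$, where $\beta_n$ is the integral (\ref{id}) over $|\zeta|\le n$. The finite numbers $D(\alpha\|\beta_n+\epsilon\alpha)$ decrease to $D(\alpha\|\beta+\epsilon\alpha)\le D(\alpha\|\beta)$, by monotone convergence in the resolvent integral for the logarithm. After the measurement the second argument is at most $\rho'+\epsilon$. Now let $\epsilon\to0$.} Hence $S+S(\rho')\le2h_1$. The lower bound applied to $\rho'$ gives $2S(\rho')\ge h_1+h_2$, and (\ref{main1}) follows.

By (\ref{cl}) the function $h_\tau$ is concave, so $\hat S=h_{1/2}$ also lies in the interval (\ref{main1}). The width of the interval is a second difference, and we obtain
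\begin{equation}\label{gap}
|S-\hat S|\le h_1-\frac{h_0+h_2}2=\int_0^2d\tau\,(1-|\tau-1|)\int P_\tau\,\tr(\Gamma_0\nabla^2\log P_\tau)^2 .
\end{equation}

To exhibit the dependence on size, let $W=L^{-d}W_1(X/L,K)$, where $W_1=f*G_{\epsilon1}$ for some probability distribution $f$ and some $\epsilon>0$. Choose $\Gamma_0=\frac12\diag(L,1/L)$. In the variables $(X/L,K)$ we have $P_\tau=f*G_{u1}$ with $u=\epsilon+(\tau-\frac12)/L$, so (\ref{mix}) holds for $L>1/(2\epsilon)$. By (\ref{cl}), as $L\to\infty$,
\begin{equation}
h_1-h_0\simeq\frac{\tr J(W_1)}{2L},\qquad
h_1-\frac{h_0+h_2}2\simeq\frac1{4L^2}\int W_1\,\tr(\nabla^2\log W_1)^2 .
\end{equation}
The new interval is narrower than that of Berezin and Lieb by one power of $L$. Section 6 shows that the order $L^{-2}$ for $|S-\hat S|$ cannot be improved.

\section{Shannon entropy and the momentum distribution}

We now express the bounds through $w$ and the size of the source. For an arbitrary state define
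\begin{equation}
w\bar X=\int dX\,XW,\quad
\Sigma=\langle\hat X\hat X^T\rangle-\int w\bar X\bar X^T,\quad
A=\int w\bar X(\nabla v)^T ,
\end{equation}
together with $B=A-A^T$ and $J=J(w)$. These are finite when the second moments are. Here $\Sigma$ is the mean square size at fixed momentum, and for a Gaussian source the symbols keep their earlier meaning. Put
\begin{equation}
\Sigma_z=\Sigma+\frac{iz}2B-\frac{z^2}4J,\qquad
\Phi(\Sigma,B,J)=\frac d2\log\frac e{2\pi}+\frac12\int_0^1dz\,\log\det\Sigma_z .
\end{equation}
Then {\it for every state}
\begin{equation}\label{up}
\boxed{\;S\le h(w)+\Phi(\Sigma,B,J)\;}
\end{equation}

For a mixture (\ref{mix}), let $\Lambda\ge0$ be a real matrix such that
\begin{equation}\label{cr}
\int|f|^2dP\ge g^\dagger\Lambda g,\qquad g=\int\nabla f\,dP,
\end{equation}
for all bounded complex $f$ with bounded continuous gradient. The choice $\Lambda=0$ is always allowed. If $J(P)$ is finite, the Cram\'er--Rao inequality allows $\Lambda=J(P)^{-1}$. From the blocks of $\Gamma=\Gamma_0+\Lambda$ form
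\begin{equation}\label{tilde}
\tilde J=\Gamma_{KK}^{-1},\quad\tilde A=\Gamma_{XK}\tilde J,\quad
\tilde\Sigma=\Gamma_{XX}-\tilde A\Gamma_{KX},\quad\tilde B=\tilde A-\tilde A^T .
\end{equation}
Then {\it for every mixture of wave packets}
\begin{equation}\label{low}
\boxed{\;S\ge h(w)+\Phi(\tilde\Sigma,\tilde B,\tilde J)\;}
\end{equation}
For a Gaussian state one may take for $\Gamma$ the covariance of $W$, and the two bounds coincide.

The derivation consists in enlarging the source at fixed $w$ and controlling the entropy gained. Let
\begin{equation}
\rho_t=\int dy\,G_{t1}(y)\,\rho^{(y,0)} .
\end{equation}
This replaces $\Sigma$ by $\Sigma+t$ and leaves $w$ and $\bar X$ unchanged. For $t>0$ the state $\rho_t^{(y,0)}$ is smooth in $y$ in the trace norm. Let $\Delta_a$ be its derivative in $y_a$ at $y=0$, and $\lambda_i$ the eigenvalues of $\rho_t$. For $|z|<1$ define
\begin{align}
\|O\|_z^2&=\frac{1+z}2\Tr\rho_tO^\dagger O+\frac{1-z}2\Tr\rho_tOO^\dagger,\\
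F_z(\Delta)&=\sum_{ij}\frac{2|\Delta_{ij}|^2}{(1+z)\lambda_i+(1-z)\lambda_j}
=\sup_O\frac{|\Tr\Delta O|^2}{\|O\|_z^2},\label{var}
\end{align}
where $O$ runs over bounded operators and the last equality is the Schwarz inequality. Terms with $\lambda_i=\lambda_j=0$ are omitted, since positivity makes $(\Delta_a)_{ij}$ vanish there. We need the identity
\begin{equation}\label{db}
S(\rho_t)-S=\frac12\int_0^tdt'\int_0^1dz\,\sum_{a=1}^dF_z(\Delta_a),
\end{equation}
with the integrand evaluated at $t'$. This is the quantum de Bruijn identity \cite{ks}, with the Fisher information decomposed into simpler ones as in \cite{petz}.

To justify it, let $S_\delta(\rho)=\Tr\eta_\delta(\rho)$ with $\eta_\delta(x)=\int_0^xdr\log[(1+\delta)/(r+\delta)]$. This functional is smooth in the trace norm and increases to $S+1$ as $\delta\to0$. We have $\partial_t\rho_t=\frac12\sum_a\partial_{y_a}^2\rho_t^{(y,0)}|_{y=0}$, while $S_\delta(\rho_t^{(y,0)})$ does not depend on $y$. Differentiating the latter twice gives
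\begin{equation}
\frac{dS_\delta(\rho_t)}{dt}=\frac12\sum_{a,i,j}|(\Delta_a)_{ij}|^2\,
\frac{\log(\lambda_i+\delta)-\log(\lambda_j+\delta)}{\lambda_i-\lambda_j}.
\end{equation}
Integrate over $t$ and let $\delta\to0$ by monotone convergence. Then (\ref{db}) follows from
\[
\frac{\log x-\log x'}{x-x'}=\int_{-1}^1\frac{dz}{(1+z)x+(1-z)x'}
\]
and $F_z=F_{-z}$.

To prove (\ref{up}), put $Y=\hat X-\bar X(\hat K)$ and $s=\nabla v(\hat K)$. In the momentum representation $\hat X=i\nabla$, and the eigenfunctions of $\rho$, weighted with its eigenvalues, satisfy $\sum_n\lambda_n\phi_n^*\hat X\phi_n=w(\bar X-\frac i2\nabla v)$. Hence, in the state $\rho_t$,
\begin{equation}
\langle Y_aY_b\rangle=(\Sigma+t+\tfrac i2B)_{ab},\qquad
\langle Y_as_b\rangle=\tfrac i2J_{ab},\qquad\langle s_as_b\rangle=J_{ab}.
\end{equation}
For a complex vector $c$, the operator $O=\sum_ac_a(Y_a+\frac{iz}2s_a)$ therefore has\footnote{It is admissible in (\ref{var}). Replace $\hat X_a$ by $n\tanh(\hat X_a/n)$ and truncate the functions of $\hat K$, which do not contribute to $\Tr\Delta_aO$. Both expressions in (\ref{test}) converge as the cut-offs are removed.}
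\begin{equation}\label{test}
\Tr\Delta_aO=c_a,\qquad\|O\|_z^2=c^\dagger(\Sigma_z+t)c .
\end{equation}
In particular $\Sigma_{\pm1}\ge0$, and so $\Sigma_z\ge(1-z^2)J/4>0$ for $|z|<1$. Optimizing over $c$ gives $\sum_aF_z(\Delta_a)\ge\tr(\Sigma_z+t)^{-1}$. By (\ref{db}),
\begin{equation}\label{gain}
S(\rho_t)-S\ge\frac12\int_0^1dz\,\log\frac{\det(\Sigma_z+t)}{\det\Sigma_z}.
\end{equation}
The inequality of \cite{fl} states that $S+d\log2\pi$ is at most the sum of the entropies of the position and momentum distributions. Bounding the first by its Gaussian value, we get $S(\rho_t)\le h(w)+\frac d2\log(et/2\pi)+o(1)$. The limit $t\to\infty$ of (\ref{gain}) is then (\ref{up}).

To prove (\ref{low}) we need an upper bound on $F_z$. It is a matrix version, for each $z$ separately, of the classical--quantum Stam inequality of \cite{hkv}. The separation matters, because for a pure packet the integral over $z$ diverges and the inequality of \cite{hkv} gains nothing from it.

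Write $\rho_t=\int dP\,\gamma^\zeta$, where $\gamma$ is the Gaussian state with covariance $\Gamma_t=\Gamma_0+\diag(t,0)$. From the Wigner function of $\gamma^\zeta$ one reads off
\begin{equation}
\gamma^\zeta(R-\zeta)=(\Gamma_t+\tfrac i2\Omega)\nabla_\zeta\gamma^\zeta,\qquad
(R-\zeta)\gamma^\zeta=(\Gamma_t-\tfrac i2\Omega)\nabla_\zeta\gamma^\zeta .
\end{equation}
Let $O$ be bounded and $f(\zeta)=\Tr\gamma^\zeta O$. Use the scalar product belonging to $\|\ \|_z$, with $\gamma^\zeta$ in place of $\rho_t$. The operators $R_a-\zeta_a$ are orthogonal to $1$. Their Gram matrix is $\Gamma_t+\frac{iz}2\Omega>0$, and their products with $O$ form the vector $(\Gamma_t+\frac{iz}2\Omega)\nabla f$. The product of $1$ with $O$ is $f$. Bessel's inequality, averaged over $P$, gives
\begin{equation}
\|O\|_z^2\ge\int dP\left[|f|^2+\nabla f^\dagger(\Gamma_t+\tfrac{iz}2\Omega)\nabla f\right]
\ge g^\dagger(\Gamma_t+\Lambda+\tfrac{iz}2\Omega)g ,
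\end{equation}
where the second step uses (\ref{cr}) and convexity. The position components of $g$ are $\Tr\Delta_aO$. Minimizing over its momentum components leaves the Schur complement $\tilde\Sigma_z+t$, where $\tilde\Sigma_z$ is $\Sigma_z$ built from (\ref{tilde}). Thus
\begin{equation}\label{qstam}
\sum_aF_z(\Delta_a)\le\tr(\tilde\Sigma_z+t)^{-1},
\end{equation}
and (\ref{gain}) holds in the opposite direction with $\tilde\Sigma_z$ in place of $\Sigma_z$.

It remains to show that
\begin{equation}\label{lim}
\liminf_{t\to\infty}\left[S(\rho_t)-\frac d2\log\frac{et}{2\pi}\right]\ge h(w).
\end{equation}
Represent $\rho_t$ by packets of covariance $\Gamma'=\diag(\sqrt t,1/(4\sqrt t))$. For $0<\epsilon<1$ and large $t$ we have $\Gamma_t-\Gamma'\ge(1-\epsilon)\Gamma_0+\diag(t-\sqrt t,0)$, so the new packet distribution is $P*G_{\Gamma_t-\Gamma'}$. Convolution does not decrease entropy. By the chain rule the entropy of this distribution is therefore at least $h(w_\epsilon)+\frac d2\log[2\pi e(t-\sqrt t)]$, where $w_\epsilon$ is the momentum marginal of $P*G_{(1-\epsilon)\Gamma_0}$. By (\ref{cl}), $h(w_\epsilon)\to h(w)$ as $\epsilon\to0$. The Berezin--Lieb bound $S\ge h_0$ now gives (\ref{lim}), and (\ref{low}) follows.

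\section{Finite size corrections}

We apply these bounds to a non-rotating Gaussian source, for which
\begin{equation}
\hat S=h(w)+\frac12\log\det\frac{e\Sigma}{2\pi}.
\end{equation}
Define $I_w=\Sigma^{-1/2}J(w)\Sigma^{-1/2}$, and $I_\mu$ in the same way. Since $J(w)=\int w\nabla^2v$, the matrix $I_w$ is the average over events of the matrix $T$ of \cite{bz}. Let
\begin{equation}
\psi(j)=-\frac12\int_0^1dz\,\log\left(1-\frac{z^2j}4\right)=\sum_{n\ge1}\frac{(j/4)^n}{2n(2n+1)}=\frac j{24}+\frac{j^2}{320}+\dots
\end{equation}
By a canonical transformation we may set $\Sigma=1$ and $\bar X=0$. Then $P=\delta(X)\mu(K)$, $\Gamma_0=\diag(1,\frac14)$ and $\Lambda=\diag(0,I_\mu^{-1})$, with $\Lambda=0$ if $J(\mu)$ is not finite. Eqs.~(\ref{up}) and (\ref{low}) become
\begin{equation}\label{psi}
\tr\psi(I_w)\le\hat S-S\le\tr\psi\!\left((I_\mu^{-1}+\tfrac14)^{-1}\right).
\end{equation}
Both sides are exact for Gaussian $\mu$. The right side never exceeds $d\psi(4)=d(1-\log2)$, which is the value given by Holevo's bound \cite{hol}.

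A second form, useful also when $\mu$ is not smooth, is
\begin{equation}\label{third}
\boxed{\;\frac{\tr I_w}{24}\le\hat S-S\le\frac{h(w)-h(\mu)}3\le\frac{\tr I_\mu}{24}\;}
\end{equation}
The first inequality follows from (\ref{psi}). The last follows from (\ref{cl}), since $\tr J$ decreases under smoothing.

For the middle one, put $u=1+t$. The state $\rho_t$ is itself a mixture of packets, with covariance $\diag(u,1/(4u))$ and momentum distribution $\mu_u=\mu*G_{(1-1/u)/4}$. The derivation of (\ref{qstam}) applies to this representation. An eigenvalue $j=4uy$ of $J(\mu_u)$ contributes to the right side
\begin{equation}
\frac1u\left(1+\frac{z^2y}{1+(1-z^2)y}\right)\le\frac1u+\frac{z^2j}{4u^2}.
\end{equation}
Using (\ref{db}) and then (\ref{cl}), we obtain
\begin{equation}
\frac{dS(\rho_t)}{dt}\le\frac d{2u}+\frac{\tr J(\mu_u)}{24u^2}=\frac d{2u}+\frac13\frac{dh(\mu_u)}{du}.
\end{equation}
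We have $h(\mu)\le h(\mu_u)\le h(w)$. Integration over $t$ and (\ref{lim}) complete the proof of (\ref{third}).

The bounds of \cite{fl,bach} correspond to $0\le\hat S-S\le h(w)-h(\mu)$. The constants $1/24$ and $1/3$ in (\ref{third}) are optimal, because for a wide Gaussian $\mu$ the ratios of all four terms tend to one.

Finally we estimate the distance between the ends of (\ref{third}). Let $\nabla\log\mu$ have Lipschitz constant $\kappa$, and let $L^2$ be the smallest eigenvalue of $\Sigma$. In the units $\Sigma=1$ the Lipschitz constant is at most $\kappa/L^2$. The measured momentum is $K=k+\xi$, where $k$ has distribution $\mu$ and $\xi$ has distribution $G_{1/4}$. Moreover, $\nabla\log w(K)$ is the conditional mean of $\nabla\log\mu(k)$ given $K$. The conditional mean is the best approximation by a function of $K$, so
\begin{equation}
\tr(I_\mu-I_w)=\langle|\nabla\log\mu(k)-\nabla\log w(K)|^2\rangle
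\le\langle|\nabla\log\mu(k)-\nabla\log\mu(K)|^2\rangle\le\frac{d\kappa^2}{4L^4}.
\end{equation}
With $d=3M$ this proves (\ref{main3}).

As an illustration take independent packets with $\mu\propto\prod_m\exp(-\sqrt{k_m^2+m_\pi^2}/T)$, for which $\kappa=1/(m_\pi T)$. At the temperature $T=150$ MeV this is $\kappa\approx1.85$ fm$^2$. The width of the interval (\ref{main3}) is then about $0.11$ per particle at $L=1$ fm, $0.007$ at $2$ fm and $0.0013$ at $3$ fm.

\section{Discussion}

We add a few remarks on the use and the limits of these results.

(i) The bound $S\ge H(2)$ does not become tight for large systems. For a Gaussian source $C(2)=\hat C(2)$ and $h(w)\ge-\log\int w^2$, so $\hat S-H(2)\ge\frac d2(1-\log2)\approx0.46M$ at every size. The error in (\ref{main3}) falls as $L^{-4}$.

(ii) Since $\log\det\Sigma_z\le\log\det\Sigma-\frac{z^2}4\tr\Sigma^{-1}J$, Eq.~(\ref{up}) implies
\[
S\le h(w)+\frac12\log\det\frac{e\Sigma}{2\pi}-\frac1{24}\tr\Sigma^{-1}J
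\]
for every state. The first Wigner--Kirkwood correction thus gives a true inequality, whatever the shape of the source.

(iii) It was concluded in \cite{bz} that flow hardly affects the result. For a Gaussian source this is exactly true of Hubble-like expansion. Rotation does enter, through $B$, both in $C(l)$ for $l\ge3$ and in $S$.

(iv) By Section 2, the Ansatz (\ref{ans}) with bounded momentum-dependent radii, or with nonlinear flow, can only be an approximation to a quantum state. Such sources can be described consistently by putting these features into $P$. Then (\ref{main1}) and (\ref{gap}) apply. The bounds (\ref{up}) and (\ref{low}) also remain valid, but they need not be close to each other.

(v) If there is no coherence between multiplicities, the full entropy is the average of the entropies at fixed $M$ plus the entropy of the multiplicity distribution. Our bounds can therefore be averaged directly.

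(vi) Some limitations of \cite{bz} remain. The particles are labelled, so Bose symmetrization is not included in the Ansatz. The radii must be supplied, for example by interferometry. We have bounded systematic errors only. Estimating $h(w)$, $J(w)$ or the averages (\ref{odd}) and (\ref{even}) at large $M$ is still a demanding statistical problem, and the lower bounds on $S$ need some knowledge of $\mu$ or $P$.

In conclusion, the momentum distribution and the parameters of a Gaussian source give its integer Renyi entropies through exact coincidence formulae. Without rotation they also give its Shannon entropy, including the $L^{-2}$ quantum correction, with an explicit error of order $M/L^4$. For smooth sources of other shapes the phase-space distribution determines the Shannon entropy to order $L^{-2}$. None of these statements assumes equilibrium.

\end{document}
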